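# On Near-Perfect Strategies for Three-Player XOR Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** In three-player XOR games the entangled bias can exceed the classical bias by a factor that is polynomial in the number $n$ of questions. In all known examples the entangled bias tends to $0$. We show that polynomial gaps cannot occur at the other end of the range: if the entangled bias is $1-\varepsilon$, then the ratio between the two biases is at most $Cn^{C\varepsilon}$ for an absolute constant $C$.

We also show that if a game has commuting-operator bias $1-\varepsilon$, then a single three-qubit GHZ state achieves bias $1-O((\varepsilon\log^3 n)^{1/4})$. This is a robust form of a theorem of Bene Watts and Helton, which is the case $\varepsilon=0$.

Both results come from a rounding scheme that splits a near-perfect strategy into two parts. The first part is shared by all three players, and we show that it is essentially Abelian. The second part is shared by pairs of players, and we round it with Gaussians.

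## 1 Introduction

### 1.1 XOR Games

A *three-player XOR game* $G$ consists of question sets $Q_1,Q_2,Q_3$, each of size at most $n\ge 2$, and a distribution $\pi$ over *clauses*. A clause $p$ is a triple of questions $(p_1,p_2,p_3)$ together with a sign $\tau_p\in\{-1,1\}$. The referee samples $p\sim\pi$ and sends $p_j$ to player $j$. Each player answers with a sign, and the players win if the product of the answers is $\tau_p$. The *bias* of a strategy is its winning probability minus its losing probability.

A *commuting-operator strategy* consists of a unit vector $\psi$ in a Hilbert space $\mathcal H$ and self-adjoint unitaries $O_j(q)$ for $q\in Q_j$, where operators of different players commute. Its bias is
$$\mathbb E_{p\sim\pi}\,\tau_p\langle\psi,O_1(p_1)O_2(p_2)O_3(p_3)\psi\rangle .$$
It is a *tensor-product strategy* if $\mathcal H=H_1\otimes H_2\otimes H_3$ is finite dimensional and player $j$ acts on $H_j$. It is *classical* if $\dim\mathcal H=1$. We denote the suprema of the bias over these three classes by $\beta^{\rm co}(G)$, $\beta^*(G)$ and $\beta(G)$ respectively, and we call $\beta^*(G)$ the *entangled bias*.

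One more class will be important. If the players share $(|000\rangle+|111\rangle)/\sqrt2$ and measure observables of the form $\cos\theta\, X+\sin\theta\, Y$, then the best bias they can get is
$$\beta_{\rm GHZ}(G)=\max_{\theta_j\colon Q_j\to\mathbb R}\ \mathbb E_{p\sim \pi}\,\tau_p\cos\big(\theta_1(p_1)+\theta_2(p_2)+\theta_3(p_3)\big).$$
These are the MERP strategies of [BHKN19]. We have $\beta\le\beta_{\rm GHZ}\le\beta^*\le\beta^{\rm co}$ and $\beta_{\rm GHZ}\le4\beta$.

**The gap between the biases.** For two players, the ratio $\beta^*/\beta$ is at most Grothendieck's constant [Tsi87]. For three players it is unbounded, as shown by Pérez-García, Wolf, Palazuelos, Villanueva and Junge [PWPVJ08]. Briët and Vidick [BV13] constructed games in which it is $\tilde\Omega(n^{1/4})$, and proved that it is always $O(\sqrt n)$.

### 1.2 Games with Large Entangled Bias

In the games of [PWPVJ08, BV13] the entangled bias itself tends to $0$. This leads to the following question, posed in [BV13] and taken up in [BBBLL19, BH23].

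**Question 1.1.** *Can $\beta^*(G)/\beta(G)$ be large while $\beta^*(G)$ stays bounded away from $0$, or even close to $1$?*

As explained in [BBBLL19], this is closely tied to whether entanglement gives unbounded savings in multiparty communication. For three players, a negative answer is known in three situations.

1. **Restricted states.** The gap is bounded if the players share GHZ states or Schmidt states [PWPVJ08, BBLV13].
2. **Restricted games.** For free games and for line games, constant entangled bias implies constant classical bias [BBBLL19].
3. **Perfect strategies.** Bene Watts and Helton [BH23] proved that $\beta^{\rm co}(G)=1$ implies $\beta_{\rm GHZ}(G)=1$.

The third result is the only one that applies to all games and all states, but it requires the bias to be exactly $1$. To our knowledge, for a general game of entangled bias $1-1/\log n$, nothing better than the bound $O(\sqrt n)$ on the gap was known.

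### 1.3 Our Main Results

Our first result bounds the gap in terms of the distance of the entangled bias from $1$.

**Theorem 1.2.** *There is an absolute constant $C$ such that the following holds. Let $G$ be a three-player XOR game with at most $n$ questions per player, and let $\varepsilon=1-\beta^*(G)$. Then:*

1. $\beta^*(G)\le C\,n^{C\varepsilon}\,\beta(G)$.
2. $\beta_{\rm GHZ}(G)\ge1-C(\varepsilon\log n)^{1/4}$.

In words, along any sequence of games whose entangled bias tends to $1$, the gap is $n^{o(1)}$. It is bounded when $\varepsilon=O(1/\log n)$. Thus the polynomial gaps of [BV13] cannot be realized by near-perfect strategies, whatever state is used.

Our second result applies to commuting-operator strategies, which is the setting of [BH23].

**Theorem 1.3.** *There is an absolute constant $C$ such that every three-player XOR game $G$ with at most $n$ questions per player and $\beta^{\rm co}(G)=1-\varepsilon$ satisfies*
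$$\beta_{\rm GHZ}(G)\ge1-C(\varepsilon\log^3n)^{1/4}.$$

A GHZ strategy has a short description, so we obtain upper bounds on the complexity of these games.

**Corollary 1.4.** *There is an absolute constant $c>0$ such that:*

1. *Distinguishing three-player XOR games with $\beta^{\rm co}\ge1-c/\log^3n$ from those with $\beta^*\le0.99$ is in $\mathsf{NP}$.*
2. *Suppose a language has a three-prover XOR proof system with entangled provers and $\ell$-bit questions, with bias at least $1-c/\ell$ on yes-instances and at most $0.99$ on no-instances. Then the language is in $\mathsf{NEXP}$.*

**What remains open.** Our results do not settle Question 1.1 in full. We do not know whether the dependence on $n$ in Theorem 1.2 can be removed for small constant $\varepsilon$. Our bounds also give nothing new when $\beta^*$ is a small constant.

**Organization.** Section 2 outlines the proof and Section 3 collects preliminaries. Section 4 studies a random walk on clauses. Section 5 handles the Abelian part of a strategy, and Section 6 gives the rounding scheme. The results above are deduced in Section 7.

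### 1.4 Further Remarks and Other Related Work

The algebraic starting point of our proof is that of [BH23]: products of clauses along paths, and commutators of such products. Their proof rearranges an arbitrary word in the clauses. We instead use a constant number of identities, each of constant length in operators whose errors we can control.

The use of a third player to force approximate commutation is due to Kempe, Kobayashi, Matsumoto, Toner and Vidick [KKMTV11]. Their rounding loses a polynomial factor in the number of observables, which we cannot afford. Section 5 proves the variants that we need.

A recent preprint [Rep26] studies the decay of the entangled bias of three-player XOR games under repetition. That problem concerns many copies of a game, whereas we compare strategies for one copy.

## 2 Techniques

Let $\gamma_p=\tau_pO_1(p_1)O_2(p_2)O_3(p_3)$. In a near-perfect strategy, $\gamma_p$ nearly fixes $\psi$ for most clauses $p$.

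**Splitting a path.** If two clauses $p,p'$ ask player $c$ the same question, then $\gamma_{p'}\gamma_p$ acts only on the other two players. We say that this step has *color* $c$. Given a path of clauses, we multiply the steps of each color separately. This gives three operators, one for each pair of players, and each of them nearly fixes $\psi$.

**The Abelian part.** Suppose the players agree on a root clause, and each of them chooses a path from the root to its own question. Players $j$ and $j+1$ now have two different versions of their pair operator. Let $Z_j$ be the ratio of these versions. We show that $Z_1Z_2Z_3$ encodes the sign of the clause, and that the action of each $Z_j$ on $\psi$ can be reproduced by each of the three players alone. Operators with this property behave like commuting ones, and most of them have a common approximate eigenvector.

**The Gaussian part.** Applying the two versions of a pair operator to this eigenvector gives two vectors that agree up to a phase. The two players recover the phase by projecting on a shared Gaussian vector, as in the complex Grothendieck inequality [Haa87].

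**Removing the root.** We take the root to be the other end of a random walk of length $r$. The squared errors grow like $r\varepsilon$. For a suitable $r\le R$, the root carries only $O(\log n/R)$ information about the clause beyond what each player already knows. Taking $R\approx1/\varepsilon$ gives the factor $n^{C\varepsilon}$.

## 3 Preliminaries

**Notations.** Indices of players and colors are taken modulo $3$. Logarithms are natural, and all implied constants are absolute. Inner products are linear in the second argument. We write ${\rm ph}(w)=w/|w|$. We denote the support of $\pi$ by $P$, so that $|P|\le2n^3\le n^4$.

Given a strategy, $\mathcal A_j$ is the von Neumann algebra generated by the operators of player $j$. For a tensor-product strategy we take instead all operators on $H_j$. The three algebras commute. A *POVM* is a finite family of positive operators that sum to the identity.

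The *defect* of a unitary $Y$ is $d(Y)=\|Y\psi-\psi\|$. It satisfies
$$d(YY')\le d(Y)+d(Y'),\qquad d(Y^{-1})=d(Y),\qquad d(Y)^2=2-2\,{\rm Re}\langle\psi,Y\psi\rangle .$$

The following facts are standard, and their proofs are in Appendix A.

**Fact 3.1.** *If $f_1,f_2,f_3$ are jointly random functions from $Q_1,Q_2,Q_3$ to the unit disc, independent of $p$, then*
$${\rm Re}\,\mathbb E[\tau_pf_1(p_1)f_2(p_2)f_3(p_3)]\le\beta_{\rm GHZ}\le4\beta .$$
*Also, $\beta^*\le n^3\beta$.*

**Fact 3.2.** *Let $x,x'$ be unit vectors in a finite-dimensional complex Hilbert space, let $\lambda=\langle x,x'\rangle$, and let $g$ be a standard complex Gaussian vector. Then*
$$\Big|\mathbb E\big[\overline{{\rm ph}\langle g,x\rangle}\,{\rm ph}\langle g,x'\rangle\big]-\lambda\Big|\le5\sqrt{1-|\lambda|^2}.$$

The next fact is correlated sampling [KT02, Hol09].

**Fact 3.3.** *Let $(\chi_\kappa)_{\kappa\in P}$ be independent exponential random variables of mean $1$. For a distribution $\mu$ on $P$, let $\kappa(\mu)$ minimize $\chi_\kappa/\mu(\kappa)$. Then $\kappa(\mu)\sim\mu$, the minimum value is exponential of mean $1$, and $\Pr[\kappa(\mu)\ne\kappa(\nu)]\le\|\mu-\nu\|_1$.*

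The last fact is a form of Sakai's linear Radon–Nikodym theorem [Sak71].

**Fact 3.4.** *Let $\{M_z\}$ be a POVM that commutes with $\mathcal A_j$. Then there is a POVM $\{M'_z\}\subseteq\mathcal A_j$ such that for all $z$ and all self-adjoint $X\in\mathcal A_j$,*
$${\rm Re}\langle\psi,M'_zX\psi\rangle=\langle\psi,M_zX\psi\rangle .$$

## 4 The Clause Walk

In this section we fix a commuting-operator strategy of bias at least $1-\varepsilon$, where $0<\varepsilon\le1$. The operators $\gamma_p$ are self-adjoint unitaries, and $\mathbb E_p\,d(\gamma_p)^2\le2\varepsilon$.

**Definition 4.1.** A *path* of length $r$ is a sequence $\rho=(p^0,c_1,p^1,\dots,c_r,p^r)$ of clauses and colors such that $p^t$ and $p^{t-1}$ have the same question for player $c_t$. In a *random path*, $p^0\sim\pi$, each $c_t$ is uniform, and $p^t$ is drawn from $\pi$ conditioned on this requirement. We call $p^0$ the *root*.

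The walk is reversible, and each $p^t$ has distribution $\pi$. For a set $S$ of colors define
$$W_S(\rho)=\prod_{t:\,c_t\in S}\gamma_{p^t}\gamma_{p^{t-1}} .$$
In all products along a path, later steps are written on the left.

### 4.1 Two Properties of the Walk

The first lemma says that squared errors add along a random path. This is the Markov type $2$ property of Hilbert space [Bal92], in the equivariant form of [NP08].

**Lemma 4.2.** *For a random path $\rho$ of length $r$ and every $S$, we have $\mathbb E\,d(W_S(\rho))^2\le4r\varepsilon$.*

*Proof.* On $L^2(\pi;\mathcal H)$, let $E_c$ be the conditional expectation given $p_c$, and let $(\Gamma F)(p)=\gamma_pF(p)$. Both $E_c$ and $\Gamma E_c\Gamma$ are orthogonal projections. Hence
$$K=\frac13\Big(\sum_{c\in S}\Gamma E_c\Gamma+\sum_{c\notin S}E_c\Big)$$
satisfies $0\le K\le1$. Let $\Psi$ be the constant function $\psi$. By reversibility, $(K^r\Psi)(p)=\mathbb E[W_S(\rho)\psi\mid p^r=p]$.

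We have $\langle\Psi,E_c\Psi\rangle=1$ and
$$\langle\Psi,\Gamma E_c\Gamma\Psi\rangle=\|E_c\Gamma\Psi\|^2\ge|\langle\Psi,\Gamma\Psi\rangle|^2\ge1-2\varepsilon .$$
Since $1-K^r\le r(1-K)$, it follows that $\mathbb E\,d(W_S)^2=2\langle\Psi,(1-K^r)\Psi\rangle\le4r\varepsilon$. ∎

For a random path of length $r$, let $\mu^r_p$ be the law of the root given $p^r=p$. Let $\mu^r_{j,q}$ be its law given $p^r_j=q$. Conditioning on the last color gives
$$\mu^{r+1}_p=\frac13\sum_j\mu^r_{j,p_j}.\tag{1}$$
Define
$$I_r=\sum_j\mathbb E_{p\sim\pi}\,D_{\rm KL}\big(\mu^r_p\,\|\,\mu^r_{j,p_j}\big).$$
We bound this quantity by the usual entropy increment argument for random walks; see for example [BDKY15].

**Lemma 4.3.** *For every integer $R\ge1$ there is $1\le r\le R$ with $I_r\le12\log n/R$.*

*Proof.* Let $h_r=\mathbb E_pH(\mu^r_p)$, so that $0\le h_r\le4\log n$. The law $\mu^r_{j,q}$ is the average of $\mu^r_p$ over $p\sim\pi$ with $p_j=q$. Therefore
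$$I_r=\sum_j\big(\mathbb E_pH(\mu^r_{j,p_j})-h_r\big).$$
By (1) and the concavity of entropy, this is at most $3(h_{r+1}-h_r)$. Now sum over $r=1,\dots,R$. ∎

### 4.2 Splitting a Path

For a path $\rho$ and a color $c$, let
$$\sigma_c(\rho)=\prod_{t:\,c_t=c}\tau_{p^t}\tau_{p^{t-1}},\qquad X_{c,l}(\rho)=\prod_{t:\,c_t=c}O_l(p^t_l)O_l(p^{t-1}_l)\in\mathcal A_l .$$
Note that $X_{c,c}=1$. Define the unitaries
$$U_j=X_{j+2,j}\in\mathcal A_j,\qquad V_{j+1}=\sigma_{j+2}X_{j+2,j+1}\in\mathcal A_{j+1}.$$
With this notation,
$$W_{\{j+2\}}=U_jV_{j+1},\qquad W_{\{j+1,j+2\}}=\sigma_{j+1}\,O_j(p^r_j)O_j(p^0_j)\,V_{j+1}U_{j+2}.\tag{2}$$
For the second identity, observe that steps of color $j$ act trivially on player $j$. Omitting them therefore does not affect the telescoping of that player's factors.

**Lemma 4.4.** *Let $\kappa,p$ be clauses. For each $j$, let $\rho_j$ be a path with root $\kappa$ whose last clause asks player $j$ the question $p_j$. Define*
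$$Z_j=U_j(\rho_j)U_j(\rho_{j+1})^{-1}\in\mathcal A_j,\qquad s=\tau_p\tau_\kappa\prod_j\sigma_{j+1}(\rho_j).$$
*Let $\Delta$ be the largest defect among $\gamma_p$, $\gamma_\kappa$ and the operators $W_S(\rho_j)$. Then there are unitaries $Z_{jl}\in\mathcal A_l$, for $l\ne j$, such that each of the seven operators*
$$sZ_1Z_2Z_3\qquad\text{and}\qquad Z_jZ_{jl}\quad(l\neq j)$$
*has defect at most $24\Delta$.*

*Proof.* We write each of the seven operators as a product of at most $24$ of the listed operators and their inverses. Put $u_j=U_j(\rho_{j+1})$ and $v_j=V_j(\rho_j)$.

By (2), with all three factors evaluated at $\rho_j$,
$$b_j:=W_{\{j+1,j+2\}}^{-1}\,W_{\{j+2\}}\,W_{\{j+1\}}=\sigma_{j+1}(\rho_j)\,\big(O_j(p_j)O_j(\kappa_j)\big)^{-1}U_j(\rho_j)\,v_j .$$
Consequently,
$$\gamma_p\gamma_\kappa b_1b_2b_3=s\prod_jU_j(\rho_j)v_j.\tag{3}$$

Next, let $a_j=W_{\{j+2\}}(\rho_{j+1})=u_jv_{j+1}$. Then $a_1a_2a_3=(u_1v_1)(v_2u_2)(v_3u_3)$. The operators $a_1$ and $a_2$ overlap only on player $2$, so $a_2^{-1}a_1^{-1}a_2a_1=u_2^{-1}v_2^{-1}u_2v_2$. In the same way, $a_3^{-1}a_2^{-1}a_3a_2=u_3^{-1}v_3^{-1}u_3v_3$. Hence
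$$a_1a_2a_3\,(a_2^{-1}a_1^{-1}a_2a_1)(a_3^{-1}a_2^{-1}a_3a_2)=\prod_ju_jv_j.\tag{4}$$
Multiplying (3) on the right by the inverse of (4) expresses $sZ_1Z_2Z_3$ as a word of length $22$.

Setting $Z_{j,j+1}=V_{j+1}(\rho_j)V_{j+1}(\rho_{j+1})^{-1}$, we have
$$Z_jZ_{j,j+1}=W_{\{j+2\}}(\rho_j)\,W_{\{j+2\}}(\rho_{j+1})^{-1},$$
a word of length $2$. Finally, setting $Z_{j,j+2}=sZ_{j+2}Z_{j+1,j+2}^{-1}\in\mathcal A_{j+2}$, we have
$$Z_jZ_{j,j+2}=(sZ_1Z_2Z_3)(Z_{j+1}Z_{j+1,j+2})^{-1},$$
a word of length $24$. ∎

## 5 The Abelian Part

In this section we show that operators as in Lemma 4.4 may be replaced by scalars.

**Definition 5.1.** A *family* is a finite probability space $\Omega$ together with, for each point of $\Omega$, a sign $s$ and unitaries $Z_j\in\mathcal A_j$ and $Z_{jl}\in\mathcal A_l$ for $l\ne j$. Its *tests* are the seven operators $sZ_1Z_2Z_3$ and $Z_jZ_{jl}$.

1. The family is *$\delta$-consistent* if $\mathbb E\sum_Yd(Y)^2\le\delta$, where $Y$ ranges over the tests.
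2. The family is *$\delta$-Abelian* if there are unit vectors $\phi_1,\phi_2,\phi_3\in\mathcal H$, independent of the point of $\Omega$, such that the numbers $\lambda_j=\langle\phi_j,Z_j\phi_j\rangle$ satisfy
$$\mathbb E\Big[|1-s\lambda_1\lambda_2\lambda_3|^2+\sum_j(1-|\lambda_j|^2)\Big]\le\delta .$$

### 5.1 Tensor-Product Strategies

We expand a state around its closest product state, as in the analysis of the product test [HM13]. We need the second-order optimality condition as well as the first-order one.

**Claim 5.2.** *Let $T$ be a trilinear form of norm $1$ on $H_1\times H_2\times H_3$, and suppose that $T(\xi_1,\xi_2,\xi_3)=1$ for unit vectors $\xi_j$. Then for every unit vector $x\in H_1$ we have $T(x,\xi_2,\xi_3)=\langle\xi_1,x\rangle$ and*
$$\|T(x,\cdot,\xi_3)\|^2+\|T(x,\xi_2,\cdot)\|^2\le1+|\langle\xi_1,x\rangle|^2 .$$
*The same holds for the other two coordinates.*

*Proof.* The functional $T(\cdot,\xi_2,\xi_3)$ has norm $1$ and equals $1$ at $\xi_1$. This gives the first assertion, in every coordinate.

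Write $x=\alpha\xi_1+x'$ with $x'\perp\xi_1$. Put $a=\|T(x',\cdot,\xi_3)\|$ and $b=\|T(x',\xi_2,\cdot)\|$. The functional $T(x',\cdot,\xi_3)$ vanishes at $\xi_2$, while $T(\xi_1,\cdot,\xi_3)=\langle\xi_2,\cdot\rangle$. Hence $\|T(x,\cdot,\xi_3)\|^2=|\alpha|^2+a^2$, and likewise $\|T(x,\xi_2,\cdot)\|^2=|\alpha|^2+b^2$. It remains to prove that $a^2+b^2\le\|x'\|^2$.

Choose $y\perp\xi_2$ of norm $a$ with $T(x',y,\xi_3)=a^2$. Choose $z\perp\xi_3$ of norm $b$ with $T(x',\xi_2,z)=b^2$. For a complex number $w$ with $|w|=t$,
$$T(\xi_1+\bar wx',\ \xi_2+wy,\ \xi_3+wz)=1+t^2(a^2+b^2)+w^2T(\xi_1,y,z)+O(t^3).$$
The product of the norms of the three arguments is $1+\frac{t^2}{2}(\|x'\|^2+a^2+b^2)+O(t^4)$. Averaging over $w=t$ and $w=\mathrm it$ cancels the term in $w^2$. Letting $t\to0$ gives the required inequality. ∎

**Lemma 5.3.** *For a tensor-product strategy, every $\delta$-consistent family is $24\delta$-Abelian.*

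*Proof.* Let $B=\frac12\mathbb E\sum_Y(Y+Y^*)$. Since $\langle\psi,B\psi\rangle\ge7-\delta/2$, the operator $B$ has a unit eigenvector $\zeta$ with eigenvalue $\vartheta\ge7-\delta/2$.

Let $\xi=\xi_1\otimes\xi_2\otimes\xi_3$ be a unit product vector that maximizes $|\langle\zeta,\xi\rangle|$, and define $T(y)=\langle\zeta,y\rangle/\langle\zeta,\xi\rangle$. Viewed as a trilinear form, $T$ satisfies the hypothesis of Claim 5.2. Moreover, $T(B\xi)=\vartheta$.

Every test $Y$ is a product of local unitaries, so $|T(Y\xi)|\le1$ and $|T(Y^*\xi)|\le1$. It follows that the nonnegative random variable $\eta=\sum_Y(1-{\rm Re}\,T(Y\xi))$ satisfies
$$\mathbb E\,\eta\le2(7-\vartheta)\le\delta .$$

Take $\phi_1=\phi_2=\phi_3=\xi$, so that $\lambda_j=\langle\xi_j,Z_j\xi_j\rangle$. Apply Claim 5.2 in coordinate $j$ with $x=Z_j\xi_j$. The two norms in the claim are at least $|T(Z_jZ_{jl}\xi)|$ for the two values of $l$. Using $|w|^2\ge1-2(1-{\rm Re}\,w)$, we get
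$$1-|\lambda_j|^2\le2\eta .$$

Write $Z_j\xi_j=\lambda_j\xi_j+e_j$, where $e_j\perp\xi_j$ and $\|e_j\|^2\le\min(1,2\eta)$. Expand $T(Z_1Z_2Z_3\xi)$ trilinearly. The terms with exactly one $e_j$ vanish by Claim 5.2. Each of the four terms with at least two has absolute value at most $2\eta$. Therefore ${\rm Re}(s\lambda_1\lambda_2\lambda_3)\ge1-9\eta$, which implies $|1-s\lambda_1\lambda_2\lambda_3|^2\le18\eta$. The quantity in Definition 5.1 is thus at most $24\,\mathbb E\,\eta$. ∎

### 5.2 Commuting-Operator Strategies

A closest product state need not exist in this setting. Instead, we measure all of the operators jointly by a recursion of logarithmic depth.

Let $\{M_z\}$ be a POVM whose outcomes are vectors $z\in[-1,1]^A$. For $a\in A$ and a self-adjoint $X$, we use the error measure of Ozawa [Oza03]:
$${\rm err}(M,a;X)^2=\sum_z\|M_z^{1/2}(X-z_a)\psi\|^2 .$$
Replacing $X$ by $X'$ changes ${\rm err}$ by at most $\|(X-X')\psi\|$. Expanding the square gives
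$${\rm err}(M,a;X)^2=\|X\psi\|^2-2\sum_zz_a\,{\rm Re}\langle\psi,M_zX\psi\rangle+\sum_zz_a^2\langle\psi,M_z\psi\rangle.\tag{5}$$
Thus the error depends only on the marginal POVM of $z_a$. Also, for $X\in\mathcal A_j$ it is unchanged when $M$ is moved into $\mathcal A_j$ by Fact 3.4.

**Claim 5.4.** *Let $1\le|A|\le2^h$. For $a\in A$ and $j=1,2,3$, let $X_a^{(j)}\in\mathcal A_j$ be self-adjoint contractions such that $\|(X_a^{(j)}-X_a^{(l)})\psi\|\le\delta_a$ for all $j,l$, where $\delta_a>0$. Then for each $j$ there is a POVM $M\subseteq\mathcal A_j$ with ${\rm err}(M,a;X_a^{(j)})\le(h+1)\delta_a$ for all $a\in A$.*

*Proof.* If $|A|=1$, take the spectral projections of $X_a^{(j)}$ on intervals of length at most $\delta_a$.

Otherwise, split $A$ into two nonempty sets of size at most $2^{h-1}$. By induction, take a POVM in $\mathcal A_{j+1}$ for the first set and a POVM in $\mathcal A_{j+2}$ for the second. They commute, so their product is a POVM with outcomes in $[-1,1]^A$.

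For each $a$, the product has error at most $h\delta_a$ for one of $X_a^{(j+1)},X_a^{(j+2)}$. Hence it has error at most $(h+1)\delta_a$ for $X_a^{(j)}$. It commutes with $\mathcal A_j$, so Fact 3.4 and (5) finish the proof. ∎

**Lemma 5.5.** *For a commuting-operator strategy and $\delta>0$, every $\delta$-consistent family on a space $\Omega$ is $O(\delta\log^2(6|\Omega|))$-Abelian.*

*Proof.* At each point of $\Omega$ put $D=\sqrt\delta+\max_Yd(Y)$, so that $\mathbb E D^2\le4\delta$. Regard $Z_{jl}^*$ as the copy of $Z_j$ held by player $l$. Since $Z_j$ and $Z_{jl}$ commute,
$$\|(Z_j-Z_{jl}^*)\psi\|=\|(Z_j^*-Z_{jl})\psi\|=d(Z_jZ_{jl})\le D .$$
So the real and imaginary parts of the three copies of $Z_j$ satisfy the hypothesis of Claim 5.4 with $\delta_a=2D$.

Apply the claim to all $6|\Omega|$ of these parts, with $h=\lceil\log_2(6|\Omega|)\rceil$, to get a POVM $M\subseteq\mathcal A_3$. Use Fact 3.4 to move it to a POVM $M'\subseteq\mathcal A_1$. Both have the same outcome probabilities $w_z=\langle\psi,M_z\psi\rangle$. By (5), both have error at most $2(h+3)D$ for every copy of every part.

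At each point of $\Omega$, an outcome $z$ provides a complex estimate $z_j$ of $Z_j$, with $|z_j|\le\sqrt2$. Setting $e=4(h+3)D$, we have
$$\sum_z\|M_z^{1/2}(Z_j-z_j)\psi\|^2\le e^2,\tag{6}$$
and the same holds for $M'$.

Sample $z$ with probability $w_z$, and let
$$\phi_1=\phi_2=M_z^{1/2}\psi/\sqrt{w_z},\qquad\phi_3=(M'_z)^{1/2}\psi/\sqrt{w_z}.$$
The POVM $M$ commutes with $Z_1$ and $Z_2$, and $M'$ commutes with $Z_3$. So (6) gives
$$\mathbb E_z\big[1-|\lambda_j|^2+|\lambda_j-z_j|^2\big]=\mathbb E_z\|(Z_j-z_j)\phi_j\|^2\le e^2.\tag{7}$$

Next, write
$$Z_1Z_2Z_3-z_1z_2z_3=Z_1Z_2(Z_3-z_3)+z_3Z_1(Z_2-z_2)+z_2z_3(Z_1-z_1).$$
Since $M$ commutes with $Z_1$ and $Z_2$, the triangle inequality and (6) give
$$\big(\mathbb E_z|1-sz_1z_2z_3|^2\big)^{1/2}=\Big(\sum_z\|M_z^{1/2}(1-sz_1z_2z_3)\psi\|^2\Big)^{1/2}\le D+5e .$$
Also, $|\lambda_1\lambda_2\lambda_3-z_1z_2z_3|\le2\sum_j|\lambda_j-z_j|$. Together with (7), this shows that the expression inside the expectation in Definition 5.1 has mean $O(e^2)$ over $z$. Average over $\Omega$ and fix the best outcome $z$. ∎

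## 6 The Rounding Scheme

We first round the strategy under the assumption that all players are told the root, and then remove this assumption.

**Definition 6.1.** A *rooted strategy* is a triple of functions $f_j\colon Q_j\times P\to\{w\in\mathbb C:|w|=1\}$. Its *bias at length $r$* is
$${\rm Re}\,\mathbb E\Big[\tau_p\prod_jf_j(p_j,\kappa)\Big],$$
where $\kappa$ and $p$ are the first and last clauses of a random path of length $r$.

### 6.1 Constructing a Rooted Strategy

**Lemma 6.2.** *Let $r\ge1$ and $0<\varepsilon\le1$.*

1. *If $G$ has a tensor-product strategy of bias at least $1-\varepsilon$, then it has a rooted strategy of bias $1-O(\sqrt{r\varepsilon})$ at length $r$.*
2. *If $G$ has a commuting-operator strategy of bias at least $1-\varepsilon$, then it has a rooted strategy of bias $1-O(\sqrt{r\varepsilon}\log n)$ at length $r$.*

*Proof.* **Choosing paths.** For each $j$ and each pair $(q,\kappa)$ of positive probability, sample a path $\rho_j(q,\kappa)$ of length $r$ from the law of a random path conditioned on $p^0=\kappa$ and $p^r_j=q$.

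Let $\Omega$ be the probability space of pairs $(\kappa,p)$ from Definition 6.1, so that $|\Omega|\le n^8$. Write $\rho_j=\rho_j(p_j,\kappa)$. Over the choice of the paths and of $(\kappa,p)$, each $\rho_j$ is distributed as a random path. By Lemma 4.2, the quantity $\Delta$ of Lemma 4.4 satisfies
$$\mathbb E\Delta^2\le4\varepsilon+24\cdot4r\varepsilon\le100r\varepsilon .$$
Fix the paths so that this bound holds for the expectation over $\Omega$.

**The Abelian component.** Lemma 4.4 now gives an $O(r\varepsilon)$-consistent family on $\Omega$. By Lemmas 5.3 and 5.5 it is $\delta'$-Abelian, where $\delta'=O(r\varepsilon)$ in the first case and $\delta'=O(r\varepsilon\log^2n)$ in the second. Fix the vectors $\phi_1,\phi_2,\phi_3$.

**The Gaussian component.** For a path $\rho$ of length $r$, let $x_j(\rho)=U_j(\rho)^*\phi_j$. These finitely many unit vectors span a finite-dimensional space. Let $g_1,g_2,g_3$ be independent standard complex Gaussian vectors in that space. Writing $\rho=\rho_j(q,\kappa)$, define
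$$f_j(q,\kappa)=\sigma_{j+1}(\rho)\cdot\overline{{\rm ph}\langle g_j,x_j(\rho)\rangle}\cdot{\rm ph}\langle g_{j-1},x_{j-1}(\rho)\rangle ,$$
and multiply $f_1(q,\kappa)$ by $\tau_\kappa$. On pairs of probability zero, set $f_j=1$.

**Analysis.** Collecting the factors that involve each $g_j$, we get
$$\tau_p\prod_jf_j(p_j,\kappa)=s\prod_j\overline{{\rm ph}\langle g_j,x_j(\rho_j)\rangle}\,{\rm ph}\langle g_j,x_j(\rho_{j+1})\rangle .$$
Moreover, $\langle x_j(\rho_j),x_j(\rho_{j+1})\rangle=\langle\phi_j,Z_j\phi_j\rangle=\lambda_j$. By independence and Fact 3.2, the expectation of the above product over the Gaussians is within $5\sum_j\sqrt{1-|\lambda_j|^2}$ of $s\lambda_1\lambda_2\lambda_3$.

Averaging over $\Omega$ and using Cauchy–Schwarz, the expected bias is at least
$$1-\sqrt{\delta'}-5\sqrt{3\delta'}\ge1-10\sqrt{\delta'}.$$
Fix Gaussians that achieve this bias. ∎

### 6.2 Removing the Root

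The second item of the next lemma uses lists of candidates, in the manner of message compression [BR11].

**Lemma 6.3.** *Let $r\ge1$, and suppose that $G$ has a rooted strategy of bias $b$ at length $r$. Then:*

1. $\beta_{\rm GHZ}(G)\ge b-2\sqrt{6I_r}$.
2. *If $b\ge1/2$, then $\beta_{\rm GHZ}(G)\ge\Omega(e^{-200I_r})$.*

*Proof.* We omit the superscript $r$ from $\mu^r_p$ and $\mu^r_{j,q}$. The players share the variables $\chi_\kappa$ of Fact 3.3. In both items we construct random functions into the unit disc and apply Fact 3.1.

For the first item, player $j$ outputs $f_j(p_j,\kappa(\mu_{j,p_j}))$. The pair $(\kappa(\mu_p),p)$ is distributed as in Definition 6.1. By Fact 3.3 and Pinsker's inequality, the probability that some player's root differs from $\kappa(\mu_p)$ is at most
$$\sum_j\mathbb E_p\|\mu_p-\mu_{j,p_j}\|_1\le\sqrt{6I_r}.$$
On this event the product of the outputs changes by at most $2$.

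For the second item, let $L=e^{100(I_r+3)}$ and $\Lambda=1500L$. The players also share a uniformly random leader $\ell$ and independent uniform signs $\varsigma_j(\kappa)$. They proceed as follows.

- The leader computes $\nu=\mu^{r-1}_{\ell,p_\ell}$ and $\kappa^*=\kappa(\nu)$. It outputs $f_\ell(p_\ell,\kappa^*)\prod_{j\ne\ell}\varsigma_j(\kappa^*)$.
- Each player $j\ne\ell$ forms the list $\mathcal L_j=\{\kappa:\chi_\kappa\le15L\,\mu_{j,p_j}(\kappa)\}$. If $|\mathcal L_j|>\Lambda$, it outputs $0$. Otherwise it outputs $\Lambda^{-1}\sum_{\kappa\in\mathcal L_j}\varsigma_j(\kappa)f_j(p_j,\kappa)$.

Let $\mathcal E$ be the event that both lists contain $\kappa^*$ and have size at most $\Lambda$. Averaged over the signs, the product of the outputs is
$$\Lambda^{-2}\,1_{\mathcal E}\prod_jf_j(p_j,\kappa^*).$$
By (1), the pair $(\kappa^*,p)$ is distributed as in Definition 6.1, and $\nu\le3\mu_p$ pointwise. We now bound the probability that $\mathcal E$ fails.

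- By Fact 3.3, $\chi_{\kappa^*}\le5\nu(\kappa^*)$ except with probability $e^{-5}<0.01$.
- For any distributions $\mu,\mu'$ we have $\mathbb E_\mu\log^+(\mu/\mu')\le D_{\rm KL}(\mu\|\mu')+1$. So by Markov's inequality, $\mu_p(\kappa^*)\le L\,\mu_{j,p_j}(\kappa^*)$ for all $j$, except with probability $0.01$.
- Each list has expected size at most $15L$, so it is larger than $\Lambda$ with probability at most $0.01$.

The first two conditions together imply that $\kappa^*$ lies in both lists. Hence $\Pr[\mathcal E]\ge0.96$, and the bias is at least $(b-0.04)/\Lambda^2=\Omega(e^{-200I_r})$. ∎

## 7 Proofs of the Main Results

Since $\beta^*$ and $\beta^{\rm co}$ are suprema, it suffices to prove each bound for every $\varepsilon>0$ such that some strategy of the relevant kind has bias at least $1-\varepsilon$. We may assume that $\varepsilon\le1$.

**Proof of Theorem 1.2.** Let $C_1\ge1$ be the constant in the first item of Lemma 6.2, and let $\varepsilon_0=1/(4C_1^2)$.

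We begin with the first item. If $\varepsilon>\varepsilon_0$, it follows from $\beta^*\le n^3\beta$, provided that $C\ge3/\varepsilon_0$. Otherwise, let $R=\lfloor\varepsilon_0/\varepsilon\rfloor\ge\varepsilon_0/(2\varepsilon)$. Lemma 4.3 gives $r\le R$ with $I_r=O(\varepsilon\log n)$, and Lemma 6.2 gives a rooted strategy of bias at least $1/2$ at length $r$. By the second item of Lemma 6.3 and Fact 3.1,
$$\beta\ge\beta_{\rm GHZ}/4\ge\Omega(n^{-O(\varepsilon)}).$$
Since $\beta^*\le1$, the first item follows.

For the second item, Lemmas 4.3 and 6.2 and the first item of Lemma 6.3 show that for every integer $R\ge1$,
$$1-\beta_{\rm GHZ}\le O\big(\sqrt{R\varepsilon}+\sqrt{\log n/R}\big).$$
Take $R=\lceil\sqrt{\log n/\varepsilon}\,\rceil$. ∎

**Proof of Theorem 1.3.** We may assume that $\varepsilon\log n\le1$, as otherwise the bound is trivial for large $C$. Using the second item of Lemma 6.2, the same argument gives
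$$1-\beta_{\rm GHZ}\le O\big(\sqrt{R\varepsilon}\log n+\sqrt{\log n/R}\big).$$
Take $R=\lceil(\varepsilon\log n)^{-1/2}\rceil$. ∎

**Proof of Corollary 1.4.** Choose $c$ small enough that yes-instances satisfy $\beta_{\rm GHZ}\ge0.999$. This is possible by Theorem 1.3 for the first item, and by Theorem 1.2 with $n=2^\ell$ for the second. No-instances satisfy $\beta_{\rm GHZ}\le\beta^*\le0.99$.

The nondeterministic algorithm guesses the angles $\theta_j(q)$ as multiples of $2\pi/10^4$. It computes their bias to within $0.001$, and accepts if the result exceeds $0.995$. This takes time polynomial in the size of the game, which for a proof system is exponential in the input length. ∎

## A Omitted Proofs

**Proof of Fact 3.1.** Fix the best value of the randomness. The expression is affine in each value $f_j(q)$, so it is maximized when all values lie on the unit circle. This gives the first inequality. The real part of $f_1f_2f_3$ is a signed sum of four products of $[-1,1]$-valued functions, which gives the second.

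For a triple $q$ of questions, let $t(q)$ be the sum of $\pi(p)\tau_p$ over the clauses with these questions. Then $\beta^*\le\sum_q|t(q)|$. Players who answer at random except on $q$ can achieve bias $|t(q)|$, so $\beta^*\le n^3\beta$. ∎

**Proof of Fact 3.2.** Let $\theta=\sqrt{1-|\lambda|^2}$. We may write $\langle g,x\rangle=X$ and $\langle g,x'\rangle=\lambda X+\theta Y$, where $X,Y$ are independent standard complex Gaussians. The random variable in the statement is ${\rm ph}(v)$ for $v=\lambda+\theta Y/X$. We have
$$|{\rm ph}(v)-\lambda|\le\big|1-|v|\big|+|v-\lambda|\le\theta^2+2\theta|Y/X| .$$
Since $\mathbb E|Y/X|=\pi/2$, the expectation of the right side is at most $5\theta$. ∎

**Proof of Fact 3.3.** The first two assertions are the usual properties of the minimum of independent exponentials. For the third, let $m=\min(\mu,\nu)$ and $M=\max(\mu,\nu)$ pointwise. A point $\kappa$ is the minimizer for both distributions if $\chi_\kappa/m(\kappa)<\chi_{\kappa'}/M(\kappa')$ for all $\kappa'\ne\kappa$. This has probability at least $m(\kappa)/\sum M$. So the two minimizers agree with probability at least $\sum m/\sum M\ge1-\|\mu-\nu\|_1$. ∎

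**Proof of Fact 3.4.** For $X\in\mathcal A_j$ put $\varphi(X)=\langle\psi,X\psi\rangle$ and $\varphi_z(X)=\langle\psi,M_zX\psi\rangle$. The functionals $\varphi_z$ are positive and sum to $\varphi$. Let $\Pi\in\mathcal A_j$ be the support projection of $\varphi$. Then $\Pi\psi=\psi$, the state $\varphi$ is faithful on $\mathcal B=\Pi\mathcal A_j\Pi$, and $\varphi_z(X)=\varphi_z(\Pi X\Pi)$.

Consider the functionals $X\mapsto{\rm Re}\,\varphi(NX)$ on the self-adjoint part of $\mathcal B$, where $N\in\mathcal B$ and $0\le N\le\Pi$. They form a convex set, which is compact under pointwise convergence because the set of such $N$ is compact in the weak operator topology.

Suppose that $\varphi_z$ is not in this set. By Hahn–Banach, some self-adjoint $X\in\mathcal B$ satisfies $\varphi_z(X)>{\rm Re}\,\varphi(NX)$ for all such $N$. Take $N$ to be the support projection of the positive part $X_+$. Then
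$$\varphi(NX)=\varphi(X_+)\ge\varphi_z(X_+)\ge\varphi_z(X),$$
a contradiction. Hence there are $0\le M'_z\le\Pi$ in $\mathcal B$ that satisfy the required identity for self-adjoint $X\in\mathcal B$. It extends to self-adjoint $X\in\mathcal A_j$, since both sides are unchanged when $X$ is replaced by $\Pi X\Pi$.

Finally, $N_0=\Pi-\sum_zM'_z$ satisfies ${\rm Re}\,\varphi(N_0X)=0$ for all self-adjoint $X\in\mathcal B$. Taking $X=N_0$ and using faithfulness gives $N_0=0$. Adding $1-\Pi$ to one of the $M'_z$ produces a POVM and does not affect the identity. ∎
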